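# Topological chaos in three-vortex arrays and lattices

Claude

*Autonomous unpublished manuscript*

**Abstract:** Three point vortices with zero net circulation, placed in a singly-periodic array or a doubly-periodic lattice, form an integrable system whose periodic motions can nevertheless force chaotic advection. Boyland, Stremler and Aref showed this by computing the braids of one array. Here the circulations for which it happens are determined, for arrays and for lattices of every shape. If two circulations are equal, no braid has a pseudoAnosov component. For circulations $p,q,-(p+q)$, with $p\ne q$ coprime positive integers, almost every impulse has a regime whose expansion constant is at least of order $(p+q)^2$, and for arrays this order is sharp. For an irrational circulation ratio, every impulse has regimes with arbitrarily large expansion constants.

## §1 Introduction.

Periodic systems of point vortices are among the simplest models of wakes, shear layers and two-dimensional turbulence. The first case in which the configuration can change its shape while the net circulation vanishes is that of three vortices. Aref and Stremler reduced this problem to one degree of freedom, for arrays in [AS] and for lattices in [SA]. The separatrices of the reduced system divide its periodic orbits into families called regimes.

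Boyland, Stremler and Aref [BSA] attached a braid to each regime and applied the Thurston-Nielsen theory to it. When the braid has a pseudoAnosov component with expansion constant $\lambda$, the motion of the surrounding fluid has topological entropy at least $\log\lambda$ per period. They showed that this never happens for three vortices of zero net circulation in the infinite plane. For the array with circulations $1,1/2,-3/2$ and one value of the impulse, they used the Bestvina-Handel algorithm to find three such regimes among thirteen. They explained how lattices could be treated, but computed no lattice braid.

Related work includes the calculation of the entropy of given torus braids by Finn and Thiffeault [FT], the numerical study of braids of planar vortices by Smith [Sm], and the analysis of relative equilibria in periodic domains by Stremler [St1], [St2]. We know of no earlier result which decides, in terms of the circulations, whether an array or lattice has a regime that forces chaos.

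This paper decides the question. The answer, Theorem 1 in §5, is the same for arrays and for all lattices.

- If two circulations are equal, no regime has a pseudoAnosov component.
- If the circulations are proportional to $(p,q,-N)$, where $p\neq q$ are coprime positive integers and $N=p+q$, then for almost every impulse some regime has $\lambda+\lambda^{-1}\ge (4N^2+6)/5$.
- If the circulation ratio is irrational, then for every impulse the expansion constants of the regimes are unbounded.

More is true for arrays (Theorem 2 in §6). When no two circulations are equal, almost every small impulse has a regime that is itself pseudoAnosov. For large transverse impulse all the expansion constants are found exactly, and in the generic rational case the largest satisfies $\lambda+\lambda^{-1}=4N^2-2$. Apart from finitely many circulation ratios, chaos is forced at every impulse without exception.

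After recalling the reduction in §2, we show in §3 that $\lambda$ can be bounded below by counting poles of the reduced Hamiltonian. The count is a quantitative form, adapted to these orbits, of Kra's theorem that pushing a point around a filling loop is pseudoAnosov [K]. General bounds in terms of self-intersections are due to Dowdall [D]. It then remains to show that some orbit encloses or separates many poles. This can fail only if saddle points share the same energy, and such coincidences are controlled in §4 using the complex curve of relative equilibria.

## §2 Equations of motion and reduction.

**§2.1 The reduced Hamiltonian.** Let $X=\mathbb C/\Lambda$. For arrays $\Lambda=\mathbb Z$, and for lattices $\Lambda$ has rank two and cell area $\Delta$. The circulations are nonzero and sum to zero. After relabelling, and reversing time if necessary, $\Gamma_1,\Gamma_2>0>\Gamma_3$. Two circulations are thus equal exactly when $\Gamma_1=\Gamma_2$. The equations of motion are
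$$\frac{d\bar z_\alpha}{dt}=\frac1{2\pi i}\sum_{\beta\ne\alpha}\Gamma_\beta\,\phi(z_\alpha-z_\beta),\qquad \phi=\Phi_x-i\Phi_y,\qquad \Phi(z)=\log|f(z)|-\kappa|z|^2 .$$
For arrays $f(z)=\sin\pi z$ and $\kappa=0$. For lattices $f(z)=\sigma(z)e^{\delta z^2/2}$ and $\kappa=\pi/2\Delta$, where $\sigma$ is the Weierstrass function and $\delta$ is chosen to make $\Phi$ periodic (see §2 of [BSA]).

Put $u_1=z_2-z_3$, $u_2=z_3-z_1$ and $u_3=z_1-z_2$. The *impulse* $J=\sum\Gamma_\alpha z_\alpha=\Gamma_2u_1-\Gamma_1u_2$ is conserved, and we write $P=\operatorname{Im}J$. Configurations with a given impulse are described, up to translation, by one complex variable $w=x+iy$:
$$u_1=\Gamma_1w,\qquad u_2=\Gamma_2w-J/\Gamma_1,\qquad u_3=\Gamma_3w+J/\Gamma_1. \tag{2.1}$$
The image of this $w$-plane in $X\times X$, with coordinates $(u_1,u_2)$, will be called a *leaf*. On $X\times X$ define
$$K=\sum_\alpha\frac{\Phi(u_\alpha)}{\Gamma_\alpha},\qquad F=\sum_\alpha\phi(u_\alpha)=\sum_\alpha\frac{f'(u_\alpha)}{f(u_\alpha)} .$$
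The function $K$ is a multiple of the Hamiltonian. Write $K_J$ and $F_J$ for the restrictions to (2.1). Subtracting the equations of motion gives
$$\frac{d\bar w}{dt}=-\frac{F_J}{2\pi i},\qquad F_J=\partial_xK_J-i\,\partial_yK_J ,$$
so $w$ moves along level curves of $K_J$. From (2.1),
$$\sum\frac{|u_\alpha|^2}{\Gamma_\alpha}=-\frac{|J|^2}{\Gamma_1\Gamma_2\Gamma_3},\qquad \sum\frac{u_\alpha^2}{\Gamma_\alpha}=-\frac{J^2}{\Gamma_1\Gamma_2\Gamma_3}. \tag{2.2}$$
Hence, with $\kappa_1=\kappa/(\Gamma_1\Gamma_2\Gamma_3)$, the function $K-\kappa_1|J|^2$ is locally the real part of a holomorphic function of $(u_1,u_2)$ away from collisions. In particular $K_J$ is harmonic away from its poles.

A *pole of type* $\alpha$ is a point where $u_\alpha\in\Lambda$. The function $K_J$ tends to $-\infty$ at poles of types 1 and 2, and to $+\infty$ at poles of type 3. A pole with two types has all three, and corresponds to the origin of $X\times X$. At such a pole $K_J\to-\infty$, because
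$$g:=\sum 1/\Gamma_\alpha>0 .$$
For arrays $K_J\to+\infty$ as $|y|\to\infty$.

**§2.2 Regimes and expansion constants.** If $\Gamma_1/\Gamma_2$ is rational we rescale the circulations to $(p,q,-N)$, with $p,q$ coprime and $N=p+q$. The reduced phase space is then $X$, and it embeds in $X\times X$. If the ratio is irrational the reduced phase space is $\mathbb C$, and it maps injectively to $X\times X$.

Periodic orbits are the regular closed level curves in the reduced phase space. They are either *contractible* or, in the rational case, possibly *essential* in $X$. A *regime* is a maximal connected family of periodic orbits.

In the frame of one vortex, a periodic orbit $\gamma$ is a periodic motion of three points of $X$. It therefore defines an isotopy class relative to these points, which is the class of the advection homeomorphism and is constant on a regime [BSA]. The two ends of the cylinder are treated as punctures. Let $\lambda(\gamma)$ be the largest expansion constant of a pseudoAnosov component of this class, with $\lambda=1$ if there is none, and put
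$$\Theta(\gamma)=\lambda(\gamma)+\lambda(\gamma)^{-1}\ge2 .$$

The number $\log\lambda$ is the least topological entropy of a homeomorphism in the class ([FLP], [Bd]). Consequently $\lambda$ does not increase when marked points are forgotten, or when the class is lifted to a finite cover.

## §3 Braids of vortex pairs.

Forgetting vortex $\alpha$ leaves one vortex moving along the path $\pm u_\alpha(t)$ relative to another. This section estimates the expansion constant of that motion.

**§3.1 Loops in the punctured cylinder.** Let $Y=(\mathbb C/\mathbb Z)-\{0\}$. Let $A$ and $B$ be the loops that go once to the right, above and below the puncture respectively. Pushing a point around a loop $c$ in $Y$ gives an isotopy class on the sphere with four punctures.

The surface $Y$ is the quotient of the upper half plane by the level two congruence group. Thus $c$ determines a matrix $M(c)\in SL_2(\mathbb Z)$ up to sign and conjugacy, and the push has $\lambda+\lambda^{-1}=|\operatorname{tr}M(c)|$ (see [FM]). One may take $M(A)=L^2$ and $M(B)=R^2$, where
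$$L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
In particular
$$|\operatorname{tr}M(A^nB^{-n})|=4n^2-2,\qquad \operatorname{tr}M(A^aB^b)=4ab+2. \tag{3.1}$$
These loops turn out to be extremal.

**Lemma 3.1:** *(i) Suppose $c$ lifts to a closed curve in $\mathbb C-\mathbb Z$ with winding number one about $n\ge1$ integers and zero about the rest. Then $|\operatorname{tr}M(c)|\ge4n^2-2$.*

*(ii) If $c$ has homology class $a[A]+b[B]$ with $a,b\ge0$, then $|\operatorname{tr}M(c)|\ge4ab+2$.*

*Proof.* Draw the circles of radius $1/4$ about the integers and join neighbouring circles along the real axis. The quotient by $\mathbb Z$ is a graph with two vertices and three edges, onto which $Y$ retracts. Give the colours $+,-,0$ to the faces containing the upper end, the lower end and the puncture.

Represent $c$ by a closed edge path without backtracking. At each vertex the path turns left or right around the corner of a face, and we give the turn the colour of that face. The graph is dual to the Farey triangulation, so $M(c)$ is conjugate up to sign to the cyclic word in $L$ and $R$ that records the turns [Se]. Let $x_f$ be the number of turns of colour $f$. We claim that
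$$|\operatorname{tr}M(c)|\ge2+x_+x_-+x_+x_0+x_-x_0 . \tag{3.2}$$

Write $L=I+E$ and $R=I+E^T$, and expand the word. Its trace is $2$ plus the number of nonempty sets of positions whose letters alternate cyclically between $L$ and $R$. To each pair $\{i,j\}$ of positions with different colours we assign such a set.

If the two letters differ, assign $\{i,j\}$. If they agree, then $i$ and $j$ lie in different runs of that letter, since the colour is constant along a run. In this case assign $\{i,i',j,j'\}$, where a prime denotes the next position carrying the other letter.

A set of four positions arises from at most one pair of $L$'s and at most one pair of $R$'s. If it arose from both, the word would have exactly four runs, with opposite runs differently coloured. Consecutive runs also differ in colour, since their faces lie on opposite sides of an edge. This would require four colours. So the assignment is injective, which proves (3.2).

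Next let $m_f(v)$ be the number of left turns minus the number of right turns of colour $f$ at a vertex $v$. Write the path, as a cycle, in the form $\sum\nu_f\,\partial f$. Counting the net passage along the edge between two faces $f$ and $f'$ gives
$$m_f(v)-m_{f'}(v)=\nu_f-\nu_{f'} . \tag{3.3}$$
The same holds in the graph before the quotient is taken.

In case (ii), $(\nu_+,\nu_0,\nu_-)=(a,0,-b)$. Summing (3.3) over the two vertices shows that, for some integer $k$,
$$x_+\ge|2a+k|,\qquad x_0\ge|k|,\qquad x_-\ge|k-2b| .$$
If $k\ge0$ then $x_+(x_0+x_-)\ge4ab$. If $k\le0$ then $x_-(x_0+x_+)\ge4ab$. Now apply (3.2).

In case (i) we work with the lifted path. The $n$ circles with winding number one carry $2n$ vertices. Discard the leftmost and the rightmost, leaving $l=2n-2$ vertices. The real segment attached to each of these separates two of the $n$ circles, so it is traversed at least twice. Each of the $l$ vertices therefore carries at least two turns coloured $+$ or $-$.

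At such a vertex (3.3) reads $m_+=m_-=m_0-1$. So either both colours $+$ and $-$ occur there, or the colour $0$ does. Suppose that $s$ of the $l$ vertices lack one of the colours $\pm$. The leftmost and rightmost vertices visited by the path supply two further turns of colour $0$. Thus
$$x_\pm\ge l-s,\qquad x_++x_-\ge2l,\qquad x_0\ge s+2 .$$
Since $0\le s\le l$, the right side of (3.2) is at least
$$2+(l^2-s^2)+2l(s+2)\ge2+l^2+4l=4n^2-2. \qquad\square$$

**§3.2 Counting poles.** A *row* of type $\alpha$ in direction $\omega$ is a set of poles $w_0+(\omega/\Gamma_\alpha)\mathbb Z$, where $w_0$ is a pole of type $\alpha$ and $\omega\in\Lambda$ is primitive. An array has one row of each type. In a lattice, any collinear set of poles of one type lies in a row.

**Proposition 3.2:** *Let $\gamma$ be a periodic orbit of an array or lattice.*

*(i) If $\gamma$ is contractible, and a lift to $\mathbb C$ encloses exactly $n\ge1$ poles of some row, then $\Theta(\gamma)\ge4n^2-2$.*

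*(ii) If $\gamma$ is essential with class $\omega$, and a lift to $\mathbb C/\omega\mathbb Z$ divides the poles of a row in direction $\omega$ into sets of sizes $a$ and $b$, then $\Theta(\gamma)\ge4ab+2$.*

*Proof.* Let the row have type $\alpha$, and forget vortex $\alpha$. The map $w\mapsto|\Gamma_\alpha|(w-w_0)/\omega$ carries the row to $\mathbb Z$ and carries $\gamma$ to a loop $c$ in $Y$.

In case (i), $c$ satisfies the first hypothesis of Lemma 3.1. In case (ii), the lift is homologous to a circle above the row plus small loops about the poles lying above it. Each small loop projects to $[B]-[A]$. So if $a$ poles lie above, $c$ has class $b[A]+a[B]$. This proves the proposition for arrays.

For lattices, complete $\omega$ to a basis $\omega,\omega'$ of $\Lambda$. Lift the two-vortex class to the torus $\mathbb C/(\omega\mathbb Z+k\omega'\mathbb Z)$. The displacement of the moving vortex lies in $\omega\mathbb Z$, so the lift fixes every marked point. Forget all of them except one copy of the moving vortex and the copy of the stationary vortex that corresponds to the chosen row.

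For large $k$ the remaining push takes place in an embedded annulus. Cutting the torus along a parallel curve outside this annulus leaves the push along $c$ in $Y$. If that push is pseudoAnosov, it is therefore a component of the class on the torus. None of these operations increases $\lambda$. $\square$

**§3.3 Irreducibility in arrays.** For a contractible orbit of an array, let $n_\alpha$ be the number of enclosed poles of type $\alpha$. For an essential orbit, let $a_\alpha$ be the number of poles of type $\alpha$ above it in $X$. With a suitable orientation, the loops $u_1$, $u_2$ and $-u_3$ in $Y$ have homology classes
$$n_\alpha([B]-[A])\qquad\text{or}\qquad(|\Gamma_\alpha|-a_\alpha)[A]+a_\alpha[B] \tag{3.4}$$
in the two cases.

**Lemma 3.3:** *A periodic orbit of an array has a pseudoAnosov class in each of the following cases:*

*(i) it is contractible, with $0<n_1<n_3$ and $0<n_2<n_3$;*

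*(ii) it is essential, with $0<a_3<N$, and $(a_1,a_2)$ is neither $(p,0)$ nor $(0,q)$.*

*Proof.* By Lemma 3.1, forgetting $z_3$ gives a pseudoAnosov class. If the full class is not pseudoAnosov, some power of it fixes a curve that bounds a disc containing exactly two of the five punctures. One of these is $z_3$, since otherwise the curve would remain essential when $z_3$ is forgotten. Passing to a power multiplies all the classes (3.4) by the same integer, and does not affect what follows.

Suppose the other puncture is the upper end. Forgetting $z_1$ shows that $u_1$ is homotopic to a power of $B$. Forgetting $z_2$ shows that $u_2$ is homotopic to a power of $A$. By (3.4), either $n_1=n_2=0$ or $(a_1,a_2)=(p,0)$. The lower end leads in the same way to $n_1=n_2=0$ or $(a_1,a_2)=(0,q)$.

Suppose the other puncture is $z_1$. Forgetting $z_2$ shows that the class of $u_2$ is a multiple of $[B]-[A]$, so the orbit is contractible. Forgetting either one of $z_1,z_3$ gives the same class, so $u_1$ and $-u_3$ are homotopic and $n_1=n_3$. The puncture $z_2$ leads in the same way to a contractible orbit with $n_2=n_3$.

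All these possibilities are excluded by hypothesis. $\square$

## §4 The curve of relative equilibria.

**§4.1 Description of the curve.** Let $\mathcal C\subset X\times X$ be the set of collision-free configurations with $F=0$. These are the rigidly translating configurations (cf. [St1], [St2]), and the critical points of $K_J$ are the points where the leaf meets $\mathcal C$.

Near zero,
$$\log f(z)=\text{const}+\log z+c_2z^2+c_mz^m+O(z^{m+2}),\qquad c_m\ne0 .$$
Here $m=4$, except that $m=6$ for lattices whose Weierstrass invariant $g_2$ vanishes. Since $\sum u_\alpha=0$,
$$u_1u_2u_3F=-(u_1^2+u_1u_2+u_2^2)+O(|u|^6).$$
So $\mathcal C$ has two smooth branches at the origin, and $F$ vanishes simply along each. They are tangent to the equilateral triangles $(u_1,u_2,u_3)=\rho(1,\epsilon,\epsilon^2)$, with $\epsilon=e^{\pm2\pi i/3}$. On these triangles $J=\rho(\Gamma_2-\epsilon\Gamma_1)$, so $J$ is a local coordinate on each branch. Along each branch $K=g\log|J|+O(1)$.

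Let $\hat{\mathcal C}$ be the normalisation of $\mathcal C\cup\{0\}$, and let $o_\pm$ be its two points over the origin. Although $J$ is multivalued on $\hat{\mathcal C}$, the form $dJ$ is well defined and holomorphic. We need two facts.

**(E1)** Every component of $\hat{\mathcal C}$ contains $o_+$ or $o_-$, and $F$ vanishes simply along it. The function $K$ is finite on $\hat{\mathcal C}$ except at $o_\pm$, where it tends to $-\infty$.

**(E2)** The form $dJ$ has finitely many zeros, and the metric $|dJ|$ is complete.

For lattices $\hat{\mathcal C}$ is compact. On each component, $u_1$ or $u_2$ is nonconstant and hence takes the value $0$. But $F$ is infinite at every collision other than the origin, so the component passes through the origin. This gives (E1). If $dJ$ vanished on a component, some $F_J$ would vanish identically, although it has poles. This gives (E2).

For arrays put $\xi_\alpha=\cot\pi u_\alpha$. The addition formula gives
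$$F=\pi\,\frac{\xi_1^2+\xi_1\xi_2+\xi_2^2+1}{\xi_1+\xi_2}.$$
Thus $\hat{\mathcal C}$ is a smooth projective conic, whose two points at infinity are $o_\pm$, with six points removed. At these six points $(\xi_1,\xi_2,\xi_3)$ is a permutation of $(i,-i,0)$. There one of the $du_\alpha$ is regular, and the other two have simple poles with opposite residues. It follows that $dJ$ has a simple pole at each of the six points, and that $|\operatorname{Im}J|\to\infty$ there. Hence $dJ$ has exactly four zeros, counted with multiplicity, and both facts follow.

By (E2), a path of finite length in the $J$-plane can be lifted to $\hat{\mathcal C}$ from any point over its initial point. The lift is unique provided that, except perhaps at its end, the path avoids the values taken by $J$ at the zeros of $dJ$. In all cases the lift converges at the end.

**§4.2 Saddle energies.** In the rational case call $J$ *generic* if $J\notin\Lambda$ and the critical points of $K_J$ in $X$ are nondegenerate, with distinct critical values.

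**Lemma 4.1:** *If $p\ne q$, every $J$ outside a closed set of measure zero is generic.*

*Proof.* On $X\times X$ the impulse is well defined modulo $\Lambda$. Let $\mathcal B$ be the discrete set consisting of $\Lambda$ and the values of $J$ at the zeros of $dJ$ and at the singular points of $\mathcal C$. For $J\notin\mathcal B$ the critical points are nondegenerate and finite in number, and they depend holomorphically on $J$. By §2.1 the difference of two critical values is locally a harmonic function of $J$. It suffices to show that no such difference vanishes identically.

Suppose one does. Using (E1), join the first critical point to $o_+$ or $o_-$ by a path whose image in the $J$-plane avoids $\mathcal B$ until its end. Lift the same image starting from the second critical point. The two lifts stay distinct, and they keep equal values of $K$. So $K\to-\infty$ on the second lift as well, and it too approaches the origin. Since $J$ is a coordinate on each branch there, the two lifts lie on different branches. Therefore the critical values $k_\pm(J)$ on the two branches agree for all small $J$.

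We now compute these values. Put $w=Js$, so that $u_\alpha=Je_\alpha(s)$ with $e_\alpha$ affine in $s$. By (2.2),
$$K=h(J)+\sum\frac{\log|e_\alpha(s)|}{\Gamma_\alpha}+\operatorname{Re}\Big(c_mJ^m\sum\frac{e_\alpha(s)^m}{\Gamma_\alpha}\Big)+O(|J|^{m+2}),$$
where $h$ does not depend on $s$. The first sum has two nondegenerate critical points, which are complex conjugate and have the same value. At one of them $e_\alpha=\epsilon^{\alpha-1}/d$, where $\epsilon=e^{2\pi i/3}$ and $d=\Gamma_2-\epsilon\Gamma_1$. Hence
$$k_+-k_-=\operatorname{Re}\big(c_mJ^m(S-\bar S)\big)+O(|J|^{m+2}),\qquad S=d^{-m}\sum\frac{\epsilon^{m(\alpha-1)}}{\Gamma_\alpha}.$$

If $m=6$ then $S=g\,d^{-6}$. If $m=4$, the identity
$$\Gamma_2\Gamma_3+\epsilon\,\Gamma_1\Gamma_3+\epsilon^2\,\Gamma_1\Gamma_2=-\bar d^{\,2}$$
gives $S=-|d|^4d^{-6}/(\Gamma_1\Gamma_2\Gamma_3)$. In both cases $S$ is a nonzero real multiple of $d^{-6}$.

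Now $-\pi/3<\arg d<0$. So $d^6$ is real only when $\arg d=-\pi/6$, that is, when $\Gamma_1=\Gamma_2$. Thus $S\ne\bar S$, and $k_+\not\equiv k_-$. This is a contradiction. $\square$

**§4.3 Saddles on a common level.** The next two lemmas hold for all circulations.

**Lemma 4.2:** *There is no nonconstant analytic arc in $\mathcal C$ along which $K$ is constant and $J$ moves on a straight line.*

*Proof.* Suppose $K=c$ and $J\in\ell$ on such an arc. We may assume that $dJ\neq0$ on it. By §2.1 the function
$$h=K-c-2\kappa_1\operatorname{dist}(J,\ell)^2$$
is harmonic in the local coordinate $J$, and it vanishes on $\ell$. By the reflection principle it is odd under reflection in $\ell$.

Join the arc to $o_+$ or $o_-$ by a path of finite length. After a small perturbation, its image in the $J$-plane and the mirror image of that path both avoid, before their ends, the countably many values taken by $J$ at $o_\pm$ and at the zeros of $dJ$. Lift the mirror path from the same starting point.

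By analytic continuation, $h$ has opposite values at corresponding points of the two paths. It tends to $-\infty$ on the first, and so to $+\infty$ on the second. But the second path converges in $\hat{\mathcal C}$, where $K$ is locally bounded above. $\square$

**Lemma 4.3:** *(i) For arrays, the set $\mathcal C\cap\{\operatorname{Im}J=P,\ K=c\}$ has at most $M_0$ points, where $M_0$ is an absolute constant.*

*(ii) For lattices with an irrational ratio, no $K_J$ has an infinite sequence of distinct critical points $w_n$, all on one level, with $|w_{n+1}-w_n|$ bounded.*

*Proof.* (i) The set is compact and real analytic. It contains no arc by Lemma 4.2, so it is finite. Both $\operatorname{Im}u_\alpha$ and $\log|\sin\pi u_\alpha|$ are constant multiples of logarithms of semialgebraic functions of $\xi_\alpha$. The sets in question, with parameters $\Gamma_1,\Gamma_2,P,c$, therefore form a family definable in the real exponential field. That field is o-minimal [W], and in an o-minimal structure the finite members of a definable family have bounded size [vD].

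(ii) The set $\{K=c\}$ in $\hat{\mathcal C}$ is compact and real analytic, and by (E1) it has dimension at most one. So it consists of finitely many points and finitely many arcs, each parametrised analytically by $[0,1]$. Lift each arc to $\mathbb C^2$, and let $J_i(t)$ be the impulse along the $i$th lift. After subdividing, each $J_i$ is injective and $J_i'\ne0$ on $(0,1)$.

Suppose the sequence $w_n$ exists. It gives distinct points of $X\times X$. For large $n$, the $n$th of these is an interior point of an arc $i_n$, with parameter $t_n$. The lifted arcs lie in a compact set and the steps are bounded. So consecutive lifted points differ by a vector along the leaf plus one of finitely many elements of $\Lambda\times\Lambda$. Consequently
$$\delta_n=J_{i_{n+1}}(t_{n+1})-J_{i_n}(t_n)$$
takes only finitely many values.

For each $i$, $j$ and each such value $\delta$, the set of $t$ with $J_i(t)+\delta\in J_j([0,1])$ is subanalytic. It is therefore a finite union of points and intervals [BM]. The pairs $(i_n,t_n)$ are distinct, so for large $n$ the parameter $t_n$ is interior to one of these intervals. Translation by $\delta_n$ then carries the curve $J_{i_n}$ near $t_n$ into the curve $J_{i_{n+1}}$. It follows that all the tangents $J_{i_n}'(t_n)$, for large $n$, are parallel to one vector $v\neq0$.

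Some arc $i$ occurs infinitely often. The analytic function $\operatorname{Im}(\bar vJ_i')$ then has infinitely many zeros in $[0,1]$, and so vanishes identically. Thus $J_i$ is a straight segment, contrary to Lemma 4.2. $\square$

## §5 The Thurston-Nielsen type of regimes.

**Theorem 1:** *Consider three vortices with nonzero circulations summing to zero, in an array or in a lattice of any shape.*

*(a) If two circulations are equal, then $\lambda=1$ for every regime at every impulse.*

*(b) If the circulations are $(p,q,-N)$, with $p\ne q$ coprime positive integers and $N=p+q$, then for every generic impulse some regime has*
$$\lambda+\lambda^{-1}\ge\frac{4N^2+6}{5}.$$
*This holds in particular for all impulses outside a closed set of measure zero.*

*(c) If the circulation ratio is irrational, then at every impulse there are regimes with arbitrarily large $\lambda$.*

In (b) we have $N\ge3$, so $\lambda>1$. Thus in cases (b) and (c) the advection homeomorphisms of these regimes have positive topological entropy.

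**§5.1 Equal circulations.** Take circulations $(1,1,-2)$ and put $s=w-J/2$. In a suitable frame the vortices are at
$$z_1=-s,\qquad z_2=s,\qquad z_3=-J/2 ,$$
and $K_J$ is an even function of $s$. A periodic orbit $\gamma$ is a simple closed curve in $X$ that avoids $\pm J/2$. Since $\gamma$ and $-\gamma$ are components of one level set, they are either disjoint or equal.

During one period vortex 2 goes once around $\gamma$, vortex 1 goes once around $-\gamma$, and vortex 3 is at rest. The class is therefore a product of Dehn twists about the disjoint boundary curves of thin annuli around $\gamma$ and $-\gamma$. So $\lambda=1$, which proves (a).

**§5.2 Rational circulation ratios.** Let $J$ be generic. The function $K_J$ is proper on $X$ minus the poles, and it has no local extrema. Each critical component of a level set is a figure eight, whose neighbourhood is a pair of pants. The rest of the surface consists of annuli, which are the regimes.

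Form the graph whose vertices are the figure eights and whose edges are the regimes. All the pieces are planar. So the graph is a tree for arrays, and it has exactly one cycle for lattices.

For arrays, the essential regimes form the path in the tree that joins the two ends of $X$. For lattices they form the cycle, and they all have the same primitive class $\omega$. In the lattice case we lift to $\mathbb C/\omega\mathbb Z$, where the cycle unrolls into an infinite path.

In either case we obtain a sequence of essential orbits $\gamma_j$ that sweeps down a cylinder. Consecutive orbits, together with a contractible orbit bounding a disc $D_j$, enclose a pair of pants containing no poles. Thus all the poles between $\gamma_{j-1}$ and $\gamma_j$ lie in $D_j$.

Choose a row of type 3 that runs around this cylinder. It has $N$ poles on the cylinder. Let $b_j$ be the number of them above $\gamma_j$. These numbers increase from $0$ to $N$, and $D_j$ contains $b_j-b_{j-1}$ poles of the row. Choose $j$ with $b_{j-1}\le N/2<b_j$, and put
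$$k=\max(b_{j-1},\,N-b_j)\le N/2 .$$
Then $b_j-b_{j-1}\ge N-2k$. By Proposition 3.2, one of $\gamma_{j-1},\gamma_j$ has
$$\Theta\ge4k(N-k)+2,$$
while $\partial D_j$ has
$$\Theta\ge4(N-2k)^2-2 .$$
The average of these two bounds, with weights $4/5$ and $1/5$, is $(4N^2+6)/5$. Together with Lemma 4.1 this proves (b).

**§5.3 Irrational circulation ratios.** The function $K_J$ is now quasi-periodic. As is usual in Novikov's problem on the level lines of such functions (see [DN]), we study all the leaves in the closure of a given one, near the level at which unbounded components first appear.

Let $\Omega=X\times X$ for lattices, and let $\Omega=\{\operatorname{Im}J=P\}$ for arrays. By Kronecker's theorem every leaf in $\Omega$ is dense in $\Omega$. A periodic orbit persists on nearby leaves, with the same braid and the same enclosed poles. It is therefore enough to find the required orbits on any one leaf of $\Omega$.

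For $u\in\Omega$ put $K^u(w)=K(u+(\Gamma_1w,\Gamma_2w))$, and define $F^u$ similarly. Set $K=-\infty$ at the origin. Then $K$ is lower semicontinuous, and its sublevel sets in $\Omega$ are compact.

Taking Hausdorff limits gives the following principle. Suppose $c_n\to c<+\infty$, and $\{K^{u_n}\le c_n\}$ contains a continuum of diameter at least $d$. Then some $\{K^u\le c\}$ also contains one. If the diameters tend to infinity, some $\{K^u\le c\}$ has an unbounded component.

The set $\{K^u=-\infty\}$ is discrete. So by this principle there is an $M$ such that all components of all the sets $\{K^u\le-M\}$ have diameter less than one. On the other hand, $K^u$ is bounded above on any line that stays a fixed distance from the poles of type 3 and is parallel to a row. Hence there is a least value $c_0>-M$ for which some $\{K^u\le c_0\}$ has an unbounded component. Fix such a $u$.

*Step 1: the components of $\{K^u<c_0\}$ do not have bounded diameters.* Suppose they did. A nonconstant harmonic function is locally a constant plus the real part of a power of a coordinate. So the closures of these components form a locally finite cover of $\{K^u\le c_0\}$, and two of them can meet only at critical points.

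The unbounded component of $\{K^u\le c_0\}$ thus contains an infinite chain of these closures. This produces an infinite sequence of distinct critical points on the level $c_0$, with bounded steps. That contradicts Lemma 4.3(i) for arrays and Lemma 4.3(ii) for lattices.

It follows that $\{K^u<c_0\}$ contains arcs of arbitrarily large diameter. Each such arc lies in a component $U$ of $\{K^u<c\}$, for some regular value $c<c_0$. By the choice of $c_0$ the set $U$ is bounded. Its outer boundary is a periodic orbit $\gamma$ enclosing $U$.

*Step 2: there is an $r$, independent of $U$, such that each point of $U$ is within distance $r$ of a pole of type 1 or 2 in $U$.* For each $v\in\Omega$, the zeros and poles of $F^v$ are isolated, so some circle $|w|=\rho<1$ avoids them. By compactness there is an $\eta>0$ with the following property. For every $v$ with $K(v)\le c_0$, the unit disc contains an annulus centred at $0$, of width $\eta$, on which $|F^v|\ge\eta$.

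Follow a path of steepest descent from a point of $U$, continuing along a descending branch at any critical point. The path remains in the bounded set $U$, and so ends at a pole of type 1 or 2. Since $|\nabla K^u|=|F^u|$, the value of $K^u$ drops by at least $\eta^2$ each time the path moves a unit distance. Once the value reaches $-M$, the path moves less than one further unit. So $r=(c_0+M)/\eta^2+2$ will do.

*Step 3: $\gamma$ encloses many poles of one row.* Apply Step 2 along the long arc in $U$, and remove repetitions. This gives arbitrarily long sequences of distinct poles enclosed by $\gamma$, with steps at most $2r+1$. At least half of the poles in such a sequence have the same type. For arrays they lie in one row.

For lattices we use a theorem of Pomerance [P]. It states that, given $C$ and $n$, every sufficiently long sequence $v_0,\dots,v_l$ in $\mathbb Z^2$ with $\sum|v_i-v_{i-1}|\le Cl$ contains $n$ collinear terms. The subsequence of poles of the more frequent type lies in a translate of $\Lambda/\Gamma_\alpha$, and its average step is bounded. So the theorem applies.

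In both cases, then, for every $n$ some periodic orbit encloses at least $n$ poles of one row. By Proposition 3.2 it has $\Theta\ge4n^2-2$. This proves (c), and completes the proof of Theorem 1. $\square$

## §6 Vortex arrays.

**Theorem 2:** *Consider three vortices with nonzero circulations summing to zero, in an array.*

*(a) Suppose no two circulations are equal. Then some regime is pseudoAnosov for every sufficiently small generic $J$ if the ratio is rational, and for every sufficiently small $J$ if it is irrational.*

*(b) Suppose $|P|$ is sufficiently large, depending on the circulations. Then every essential orbit has $\lambda=1$. Every contractible orbit encloses poles of only one type, and if there are $n$ of them then*
$$\lambda+\lambda^{-1}=4n^2-2 .$$
*For circulations $(p,q,-N)$ and generic $J$, the largest value of $\lambda+\lambda^{-1}$ is exactly $4N^2-2$.*

*(c) There is an absolute constant $C>0$ such that, for circulations $(p,q,-N)$ and every $J$, some regime has $\lambda+\lambda^{-1}\ge CN^2$.*

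Part (b) shows that, for arrays, the bound in Theorem 1(b) is within a factor of five of the best possible. Part (c), with Theorem 1(c), shows that only finitely many circulation ratios admit an impulse at which no regime forces chaos.

**§6.1 Small impulse.** First suppose the ratio is rational. When $J=0$, the point $w=0$ is a pole of all three types, and it is surrounded by small periodic orbits. One of these persists for small $J$ as an orbit $\gamma_*$ enclosing a cluster of three poles, one of each type. Distinct orbits are disjoint. So any orbit that is not inside $\gamma_*$ has the whole cluster on one side.

Let $J$ be small and generic. The sweep of §5.2 provides either an essential orbit with $0<a_3<N$, or a contractible orbit with $n_3=N$.

In the first case the cluster rules out $(a_1,a_2)=(p,0)$ and $(a_1,a_2)=(0,q)$. In the second case the orbit encloses the cluster, so $0<n_1\le p<N$ and $0<n_2\le q<N$. In both cases the class is pseudoAnosov by Lemma 3.3.

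Now suppose the ratio is irrational, and take $J=0$. All the poles are real, and $K_0(\bar w)=K_0(w)$. A periodic orbit enclosing a pole meets the real axis and is therefore its own mirror image. So it meets the axis exactly twice, and encloses the interval between these two points.

If this interval has length $l$, then $n_\alpha=|\Gamma_\alpha|\,l+O(1)$. By §5.3, $l$ can be made arbitrarily large, and Lemma 3.3(i) then applies. The orbit persists for all small $J$. This proves (a).

**§6.2 Large impulse.** The three rows lie at the heights
$$0,\qquad \frac{P}{\Gamma_1\Gamma_2},\qquad \frac{P}{\Gamma_1|\Gamma_3|},$$
which are far apart when $|P|$ is large. Near a horizontal line midway between adjacent rows, $K_J$ is uniformly close to a linear function of $y$ with slope $\pm\pi$. No level curve can cross a strip of width two about such a line. Each orbit therefore stays in a horizontal band that contains only one row, say of type $\alpha$, and is far from the other two.

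In this band, the other two variables $u_\beta$ have large imaginary parts of opposite signs. Hence
$$F_J=\pi(\cot\pi u_\alpha+\chi),$$
where $\chi$ and its derivative are uniformly small. Write $u_\alpha=s+it$. Then $\partial_yK_J=-\operatorname{Im}F_J$ has the sign of
$$\sinh2\pi t-(\cosh2\pi t-\cos2\pi s)\operatorname{Im}\chi .$$
This expression has the sign of $t$ for $|t|\ge1$, and it increases with $t$ for $|t|\le1$. So it vanishes on a graph $G$ over the $x$-axis, and $G$ passes through the poles. On vertical segments $K_J$ is strictly monotone on each side of $G$, in opposite senses on the two sides.

A periodic orbit that misses $G$ is itself a graph. It is homotopic to a horizontal circle, and its class is a product of twists about horizontal circles. So $\lambda=1$.

An orbit that meets $G$ does so where $\partial_xK_J\ne0$. It consists of an upper and a lower graph over an interval, and it encloses $n$ consecutive poles. Thus $u_\alpha$ is homotopic to $(A^nB^{-n})^{\pm1}$. Meanwhile vortex $\alpha$ stays far above, or far below, the other two. The class is therefore reduced by a horizontal circle into a pair of pants and the push along $u_\alpha$. By (3.1), $\Theta=4n^2-2$.

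In the rational case $n\le N$. No essential orbit separates the poles of type 3, so for generic $J$ the sweep of §5.2 produces a disc containing all $N$ of them. This proves (b).

**§6.3 Arbitrary impulse.** Let the circulations be $(p,q,-N)$, and let $J$ be arbitrary. The graph of §5.2 is still a tree, but a critical component of a level set may now contain several zeros of $F_J$. Suppose their orders sum to $e$. By Euler's formula the complement of that component in the sphere has $e+2$ regions.

The order of a zero of $F_J$ is one more than the order of $dJ$ at the corresponding point of $\mathcal C$. So Lemma 4.3(i) and §4.1 give $e\le M_0+4$. The poles between two consecutive essential regimes are thus shared among at most $M_0+4$ discs bounded by periodic orbits.

Define $j$ and $k$ as in §5.2. If $k\ge N/4$, an essential orbit has $\Theta\ge 3N^2/4$. Otherwise $b_j-b_{j-1}\ge N/2$, and one of the discs contains at least $N/(2M_0+8)$ poles of type 3. Its boundary has
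$$\Theta\ge \frac{N^2}{(M_0+4)^2}-2 .$$
Since $\Theta\ge2$ always, (c) follows. This completes the proof of Theorem 2. $\square$

**§6.4 An array example.** The system of [BSA] has circulations proportional to $(2,1,-3)$. Their regime XIII is essential, and it separates one pole of type 3 from all the other poles. Lemma 3.3 shows that it is pseudoAnosov. Proposition 3.2 gives
$$\lambda\ge5+2\sqrt6\approx9.90 ,$$
which agrees with the value in their Table 4.1. The other constant in that table, $13.93$, agrees with $7+4\sqrt3$, the value that (3.1) gives for $n=2$.

The same circulations show that exceptional impulses must be allowed in Theorem 1(b). At $J=0$,
$$F_0=\pi(\cot2\pi w+\cot\pi w-\cot3\pi w)$$
has four simple poles in $X$ and nonzero limits at the ends, so it has four zeros.

None of them is real, because the conic of §4.1 has no real points. None lies on $x=0$ or $x=1/2$, because for $y>0$
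$$\coth2\pi y+\coth\pi y>\coth3\pi y,\qquad \coth2\pi y+\tanh\pi y>\tanh3\pi y .$$
So the four zeros are permuted transitively by the symmetries $w\mapsto-w$ and $w\mapsto\bar w$, and they all have the same energy. Every regime then shrinks to a single pole or runs out to an end of the cylinder, and has $\lambda=1$.

## §7 Summary and conclusions.

For three vortices with zero net circulation, the topological chaos found in [BSA] is the rule in both periodic geometries. It occurs at almost every impulse unless two circulations are equal, and in that case it never occurs. The strength of the effect per period is governed by the arithmetic of the circulations. The largest expansion constant grows at least quadratically with $N$ in the rational case, and the expansion constants are unbounded in the irrational case.

The mechanism is the same throughout. An orbit that encloses two poles of a row, or winds around the domain dividing a row, makes one pair of vortices braid in a pseudoAnosov manner. Such an orbit exists unless the saddle energies coincide, and they coincide for all impulses only under the symmetry that exchanges two equal vortices.

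Some questions are not settled here. Proposition 3.2 gives no information about an orbit that encloses at most one pole of each type, or about an essential orbit that divides no row. For lattices we have shown that pseudoAnosov components exist, but have not decided when the whole class is irreducible. All the bounds refer to one period of the vortex motion, so the unbounded expansion constants of Theorem 1(c) do not imply unbounded stretching per unit time. The advection caused by the non-periodic orbits of the quasi-periodic systems also remains to be studied.
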